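\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=2.35cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Ds}{\frac{\rm d}{{\rm d}s}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}

\begin{document}

\title{On Exact Aggregate Learning and its Rate in a PDE Model for Market Entry Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long-time behavior of the kinetic equation of Bou Dagher, Perepelitsa and Zatorska for reinforcement learning in market entry games. We prove that the mean entry rate converges exactly to its equilibrium value whenever that value is attainable, for all parameters and under no hypothesis beyond those of the existence theory. When the equilibrium value lies strictly between the extreme entry probabilities, the error is $O(t^{-1/2})$ if and only if the entry probability is bounded away from zero. In that case we compute the limit of the rescaled error and show that the solution is asymptotically self-similar. Without the lower bound, convergence can be arbitrarily slow. For the logit rule there is a transition at an explicit time step. Below it the error is asymptotic to an explicit multiple of $\sqrt{\log t/t}$, and above it the decay exponent depends on the parameters.
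\end{abstract}

\section{Introduction}

In a market entry game, each of $M$ agents decides in every round whether to enter a market of capacity $M_c$, and the entrants gain or lose according to their number. The El Farol problem of Arthur \cite{Arthur} is the standard example. Under reinforcement learning \cite{ER}, an agent carries a propensity $x$, enters with probability $p(x)$, and adds the payoff to $x$. Two effects appear in repeated play: a) the mean attendance settles near the capacity (``aggregate learning''); b) the agents separate into those who almost always enter and those who almost never do (``sorting''). Duffy and Hopkins \cite{DH} studied both effects, experimentally and by stochastic approximation.

A drift-diffusion equation for the density $f(x,t)$ of propensities was proposed by Perepelitsa \cite{P}, together with heuristic time scales for the two effects. Bou Dagher, Perepelitsa and Zatorska \cite{BPZ} derived the closely related equation \eqref{eq:f} below and proved that it is well posed. Its transport coefficient is proportional to the error
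\[
a(t)=\kappa-\int_\R p(x)f(x,t)\dd x,\qquad \kappa=\frac{M_c-1}{M-1}.
\]
Their long-time result, \cite[Theorem 5.1]{BPZ}, assumes $|p''|\le c_pp'$ and gives sorting, without a rate. If moreover $p>p_{min}>0$, $p_{min}<\kappa$, and the time step $\tau$ satisfies $\hat c_p\sqrt\tau(M-1)<p_{min}^4$, it gives
\begin{equation}\label{old}
\limsup_{t\to\infty}|a(t)|\le \hat c_p\,p_{min}^{-4}\sqrt\tau .
\end{equation}
The computations of Bou Dagher \cite{B} indicate that aggregate learning survives when $\inf p=0$, and that paper proposes extending the theory to this case. We know of no rigorous improvement of \eqref{old}.

This paper has two aims. Write $p_\pm=p(\pm\infty)$. The first aim is to replace \eqref{old} by $a(t)\to0$ and to remove the additional hypotheses. Theorem \ref{thm:main} does this under the necessary condition $p_-\le\kappa\le p_+$ alone.

The second aim is to find the rate when $p_-<\kappa<p_+$. If $p_->0$, then $\sqrt t\,a(t)$ has an explicit limit and $f$ approaches a self-similar profile (Theorem \ref{thm:ss}). If $p_-=0$, the rate $t^{-1/2}$ always fails, and no other rate holds for all $p$ (Theorem \ref{thm:slow} and Corollary \ref{cor:slow}). For the logit rule $p(x)=1/(1+e^{-rx})$ we prove that
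\[
a(t)\sim\frac12\sqrt{\frac{\tau\kappa(1-\kappa)}{M-1}\,\frac{\log t}{t}}\qquad\text{if}\quad r\kappa\sqrt\tau<4,
\]
and that otherwise the decay exponent is $2/(r\kappa\sqrt\tau)$ (Theorem \ref{thm:logit}). We do not determine the exact rate for other functions with $p_-=0$, such as those with algebraic tails. All results concern the PDE, not the underlying stochastic process.

Our starting point is that the time-dependent factor in the diffusion coefficient never degenerates, so it can be absorbed into the time variable. We then bound $pf$ by a function of the cumulative distribution of $f$, in a way that does not involve the drift. Bounding a derivative by a function of the solution is a known device; see Bakry and Ledoux \cite{BL} and Clutterbuck \cite{C}. As in \cite{BPZ}, we use exponential test functions, and the fact that a persistent drift would carry all the mass to one side. Our test functions are bounded and adapted to the size of the drift, which is why no smallness condition appears. Self-similarity follows from an $L^1$ estimate for an analogue of the Galilean symmetry $2t\partial_x+x$ of the heat equation. The logit rule requires a study of the thin layer through which the two groups of agents exchange mass.

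Section \ref{sec:pde} recalls the equation, and Section \ref{sec:apriori} contains the basic estimates. Section \ref{sec:ltb} proves sorting and exact aggregate learning. Sections \ref{sec:ss} and \ref{sec:slow} treat the cases $p_->0$ and $p_-=0$, and Section \ref{sec:logit} treats the logit rule.

\section{The kinetic PDE}\label{sec:pde}

Let $M>1$, $\tau>0$ and $\kappa\in(0,1)$. The equation of \cite{BPZ} is
\begin{equation}\label{eq:f}
\partial_tf+\frac{M-1}{\sqrt\tau}\,a(t)\,\partial_x(pf)-d(t)\,\partial^2_{xx}(pf)=0,\qquad f(\cdot,0)=f_0,
\end{equation}
where
\[
\alpha=\int_\R pf\dd x,\qquad a=\kappa-\alpha,\qquad d=\frac{M-1}{2}\big((M-1)a^2+\alpha(1-\alpha)\big).
\]
Throughout the paper we assume the hypotheses of the existence theory:
\begin{gather}
p\in C^2(\R),\quad 0<p\le1,\quad 0\le p'\le c_p(1-p),\quad |p''|\le c_p(1-p),\label{cond:p}\\
f_0\ge0,\quad\int_\R f_0\dd x=1,\quad pf_0\in H^1(\R),\quad\int_\R e^{4|x|}\big(pf_0^2+|(pf_0)'|^2\big)\dd x<\infty.\label{cond:f}
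\end{gather}

\begin{theorem}[{\cite[Theorem 4.4]{BPZ}}]\label{thm:ex}
Problem \eqref{eq:f} has a unique global strong solution. It satisfies $f\ge0$ and $\int f\dd x=1$. For every $T>0$, the function $g=pf$ belongs to $C([0,T];L^2)\cap L^2(0,T;H^2)$, and $e^{2|x|}g/\sqrt p$ and $e^{2|x|}\partial_xg$ belong to $L^\infty(0,T;L^2)$.
\end{theorem}

In particular, $g$ is continuous and tends to zero as $|x|\to\infty$, locally uniformly in time. By interior parabolic regularity and the strong maximum principle, for $t>0$ the functions $g$ and $\partial_xg$ solve their equations classically, and $g>0$.

Below, $c$ and $C$ are positive constants that may depend on $M,\tau,\kappa,p,f_0$. We fix a smooth nondecreasing function $\chi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$.

\section{A-priori estimates}\label{sec:apriori}

As a function of $\alpha\in[0,1]$, the coefficient $d$ is continuous and has no zero, because $0<\kappa<1$. Let $d_0>0$ be its minimum. In all proofs we use the time $s=\int_0^td(t')\dd t'\ge d_0t$, keeping the same names for all functions. Then
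\begin{equation}\label{eq:g}
f_s=g_{xx}-\mu g_x,\qquad\mu(s)=\Phi(\alpha(s)),\qquad
\Phi(\alpha)=\frac{2}{\sqrt\tau}\,\frac{\kappa-\alpha}{(M-1)(\kappa-\alpha)^2+\alpha(1-\alpha)}.
\end{equation}
Thus $\mu/a$ lies between two positive constants. If $a\to0$, then
\begin{equation}\label{convert}
\mu=(\gamma+o(1))a,\quad s\sim d_*t,\qquad\text{where}\quad\gamma=\frac{2}{\sqrt\tau\kappa(1-\kappa)},\quad d_*=\frac{(M-1)\kappa(1-\kappa)}2 .
\end{equation}
We set
\[
F(x,s)=\int_{-\infty}^xf\dd x',\quad m(s)=1-F(0,s),\quad y(x)=\int_0^x\frac{{\rm d}x'}{p(x')},\quad\xi(s)=\int_0^s\mu\dd\sigma .
\]
Let $\psi$ be Lipschitz and piecewise $C^2$ in $x$, with bounded second derivative, and bounded for $x<0$. Integration by parts with a cutoff gives
\begin{equation}\label{weak}
\Ds\int\psi f\dd x=\int\psi_sf\dd x+\int(\psi_{xx}+\mu\psi_x)g\dd x,
\end{equation}
where $\psi_{xx}$ includes the Dirac masses at the corners of $\psi$.

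Let $\A=\partial_s-p\,\partial_{xx}^2+\mu p\,\partial_x$. Then $\A g=0$. Since $F_s=g_x-\mu g$, we also have $\A F=p'f$. Hence, for a smooth function $U(q,s)$,
\begin{equation}\label{chain}
\A[U(F,s)]=U_s+U_q\,p'f-U_{qq}\,g^2/p .
\end{equation}
The function $I(q)=q\sqrt{1-\log q}$ satisfies $I'>0$ and $II''<-\frac12$ on $(0,\sqrt e)$. On $(0,1]$ it satisfies $I\le1$ and $I'\ge\frac12$.

\begin{lemma}\label{lem:barrier}
We have $g(x,s)\le s^{-1/2}$ for all $x\in\R$ and $s>0$. Moreover, if $g(0,s)\le b$ and $F(0,s)\ge q\ge0$ for $s_0\le s\le s_1$, then
\[
g(x,s)\le b+\frac{I(F(x,s)-q)}{\sqrt{s-s_0}},\qquad x\ge0,\quad s_0<s\le s_1 .
\]
\end{lemma}

\begin{proof}
Let $0<\delta<\frac12$, $\sigma=s-s_0$ and $U=b+\delta+\sigma^{-1/2}I(F-q+\delta)$. Then $U>g$ for small $\sigma$, for large $x$, and at $x=0$. At a first point of contact we would have $\A U\le\A g=0$. But $g^2/p\ge I^2/\sigma$ at such a point, so \eqref{chain} gives
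\[
\A U\ge\sigma^{-3/2}I\,\big(-\tfrac12-II''\big)>0 .
\]
Hence $g<U$, and we let $\delta\to0$. The same argument on the whole line, with $b=q=s_0=0$, gives $g\le s^{-1/2}I(F)\le s^{-1/2}$.
\end{proof}

\section{Long-time behavior}\label{sec:ltb}

\begin{theorem}\label{thm:main}
Let $M>1$, $\tau>0$, $\kappa\in(0,1)$, and assume \eqref{cond:p} and \eqref{cond:f}.
\begin{enumerate}
\item[i)] For all $R,t>0$,
\[
\int_{-R}^Rf(x,t)\dd x\le\frac1{\sqrt{d_0t}}\int_{-R}^R\frac{{\rm d}x}{p(x)} .
\]
\item[ii)] As $t\to\infty$, $\alpha(t)$ converges to the point of $[p_-,p_+]$ nearest to $\kappa$. Thus $a(t)\to0$ if and only if $p_-\le\kappa\le p_+$. In that case, if $p_-<p_+$,
\[
\int_{-\infty}^0f(x,t)\dd x\to q_*:=\frac{p_+-\kappa}{p_+-p_-}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $1<M_c<M$, the value $\kappa=\frac{M_c-1}{M-1}$ lies in $(\frac{M_c-1}M,\frac{M_c}M)$. So $a(t)\to0$ implies the aggregate learning condition of \cite{BPZ}, for every $\tau$ and $M$.
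\end{remark}

\begin{proof}
Part i) follows from Lemma \ref{lem:barrier}. It implies that, for every bounded $\psi$ with limits at $\pm\infty$,
\begin{equation}\label{ends}
\int\psi f\dd x=\psi(-\infty)(1-m)+\psi(+\infty)m+o(1).
\end{equation}
Fix $0\le l<\min\{\kappa,p_+\}$ and let $\nu=\min_{[0,l]}\Phi>0$. For $R\ge0$ put $\Psi_R=\int(1-e^{-\nu(x+R)_+})f\dd x$. By \eqref{weak}, whenever $\alpha(s)\le l$,
\[
\Psi_R'=\nu g(-R,s)+\nu(\mu-\nu)\int_{-R}^\infty e^{-\nu(x+R)}g\dd x\ge0 .
\]
By \eqref{ends}, $\alpha=p_-+(p_+-p_-)\Psi_R+o(1)$ for each fixed $R$.

Suppose that $\alpha\le l$ on some $[s_0,\infty)$. Then $l\ge p_-+(p_+-p_-)\Psi_R(s_0)$ for every $R$, and $R\to\infty$ gives $l\ge p_+$, which is false. So $\alpha>l$ at arbitrarily large times. If $s$ is large and $\alpha(s)<l$, let $s'$ be the last earlier time at which $\alpha=l$. Then $s'\to\infty$ as $s\to\infty$, and $\Psi_0(s)\ge\Psi_0(s')$. Hence $\alpha(s)\ge l-o(1)$. This proves $\liminf\alpha\ge\min\{\kappa,p_+\}$.

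For $\max\{\kappa,p_-\}<l\le1$, let $\nu=-\max_{[l,1]}\Phi>0$. Now $\int e^{-\nu(R-x)_+}f\dd x$ is nonincreasing while $\alpha\ge l$, and at a fixed time it tends to $0$ as $R\to\infty$. The same argument gives $\limsup\alpha\le\max\{\kappa,p_-\}$. Since $p_-\le\alpha\le p_+$, the limit of $\alpha$ follows. The last statement is \eqref{ends} with $\psi=p$.
\end{proof}

\section{Self-similar asymptotics}\label{sec:ss}

Let $0<p_-<\kappa<p_+$. Put $P(\zeta)=p_-$ for $\zeta<0$ and $P(\zeta)=p_+$ for $\zeta\ge0$, and define the probability densities
\[
\mathcal F_\lambda(\zeta)=\frac1{Z_\lambda P(\zeta)}\exp\Big(\lambda\zeta-\frac{\zeta^2}{4P(\zeta)}\Big),\qquad\lambda\in\R .
\]
The mass of $\mathcal F_\lambda$ on $\zeta<0$ decreases strictly from $1$ to $0$ as $\lambda$ increases. Let $\lambda_*$ be the value for which it equals $q_*$. Computing the mass at $\lambda=0$ shows that $\lambda_*$ has the sign of $\kappa-\sqrt{p_-p_+}$. The density $\mathcal F_0$ is that of the oscillating Brownian motion of Keilson and Wellner \cite{KW}.

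\begin{theorem}\label{thm:ss}
Let $0<p_-<\kappa<p_+$. Then, as $t\to\infty$,
\[
\sqrt t\,a(t)\to\lambda_*\sqrt{\frac{\tau\kappa(1-\kappa)}{2(M-1)}},\qquad
\sqrt{d_*t}\,f\big(\sqrt{d_*t}\;\cdot\,,t\big)\to\mathcal F_{\lambda_*}\quad\text{in }L^1(\R),
\]
and $\sqrt{d_*t}\,p(x)f(x,t)\to1/Z_{\lambda_*}$ locally uniformly in $x$.
\end{theorem}

\begin{remark}
The rate in Theorem \ref{thm:main} i) is therefore optimal. Unless $\kappa=\sqrt{p_-p_+}$, aggregate learning and sorting eventually follow the same power law. Their separation, discussed in \cite{P,BPZ,B}, appears at large times in the constants: only that of $a(t)$ carries the factor $\sqrt\tau$.
\end{remark}

We use two classical facts about weak solutions of $u_s=(Au_x-Bu)_x$, where $A$ is measurable and lies between two positive constants; see \cite{Ar} and \cite[Ch.~III]{LSU}. Let $\mathcal C_\rho=(x-\rho,x+\rho)\times(s-\rho^2,s]$.
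\begin{enumerate}
\item[(A)] If $B=0$, the fundamental solution is bounded above and below, for all $s>0$, by kernels of the form $c_1s^{-1/2}e^{-c_2(x-x')^2/s}$.
\item[(B)] There are $C$ and $\vartheta\in(0,1)$, depending only on the bounds for $A$, such that if $|B|\le1/\rho$ in $\mathcal C_{2\rho}$, then for $\rho'\le\rho$
\[
\sup_{\mathcal C_\rho}u^2\le C\rho^{-3}\iint_{\mathcal C_{2\rho}}u^2,\qquad\osc_{\mathcal C_{\rho'}}u\le C(\rho'/\rho)^\vartheta\sup_{\mathcal C_\rho}|u| .
\]
\end{enumerate}

\begin{lemma}\label{lem:grad}
Let $0<p_-<\kappa<p_+$. For large $s$ we have $\int|x|f\dd x\le C\sqrt s$ and
\begin{equation}\label{scale}
|\mu|\le\frac C{\sqrt s},\qquad g+\sqrt s\,|g_x|\le\frac C{\sqrt s+|x|},\qquad\sup_{|x|\le s^{3/8}}|\mu g-g_x|=o(1/s).
\end{equation}
\end{lemma}

\begin{proof}
\step1 Bounds on $g$. In the variable $z=y(x)-\xi(s)$, the function $G(z,s)=g(x,s)$ is a probability density and solves $G_s=(p^{-1}G_z)_z$. Its initial value has a finite first moment. By (A), for $s\ge1$,
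\[
G\le\frac C{\sqrt s+|z|},\qquad\int|z|G\dd z\le C\sqrt s,\qquad G\ge\frac{c_R}{\sqrt s}\quad\text{for }|z|\le R\sqrt s .
\]
The mass of $G$ on $z<-\xi$ tends to $q_*\in(0,1)$, so $|\xi|\le C\sqrt s$. This gives the stated bounds on $g$ and $\int|x|f$, and also $g\ge c/\sqrt s$ for $|x|\le\sqrt s$.

\step2 Bounds on $\mu$ and $g_x$. Taking $\psi=p$ in \eqref{weak}, we find
\begin{equation}\label{ode}
\mu'=-\Phi'(\alpha)\,\omega\Big(\frac Q\omega-\mu\Big),\qquad\omega=\int p'g\dd x\ge\frac c{\sqrt s},\qquad Q=\int p'g_x\dd x,
\end{equation}
and $-\Phi'(\alpha)\to\gamma>0$. Let $N(s)=1+\max_{\sigma\le s}\sqrt\sigma|\mu(\sigma)|$ and $\rho=\sqrt s/(8N(s))$. On $\mathcal C_{4\rho}$ we have $|\mu|\le1/\rho$, so in the variables $(z,s)$ this cylinder lies in one of radius $C\rho$. Applying (B) to $G$ at the scale $\sqrt s/4$ gives
\[
\osc_{\mathcal C_{4\rho}}g\le CN^{-\vartheta}/(\sqrt s+|x|).
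\]
(If $C\rho>\sqrt s/4$, then $N$ is bounded and Step 1 suffices.) Multiply $g_s/p=g_{xx}-\mu g_x$ by $g-g(x,s)$ and by the square of a cutoff function. This gives $\iint_{\mathcal C_{2\rho}}g_x^2\le C\rho\,(\osc_{\mathcal C_{4\rho}}g)^2$. Since $u=g_x$ solves $u_s=(pu_x-\mu pu)_x$, (B) yields
\[
|g_x(x,s)|\le\frac{CN(s)^{1-\vartheta}}{\sqrt s\,(\sqrt s+|x|)} .
\]
So $|Q/\omega|\le CN(s)^{1-\vartheta}/\sqrt s$ on $[s/2,s]$. Integrating \eqref{ode} over this interval,
\[
\sqrt s\,|\mu(s)|\le C\sqrt s\,e^{-c\sqrt s}+CN(s)^{1-\vartheta}.
\]
Hence $N\le C+CN^{1-\vartheta}$, and $N$ is bounded.

\step3 The flux. We can now apply (B) to $G$ and to $g_x$ with $\rho$ comparable to $\sqrt s$. Uniformly for $|x|\le s^{3/8}$ and $s-s^{3/4}\le\sigma\le s$, we obtain
\[
g(x,\sigma)=g(0,s)+o(s^{-1/2}),\qquad g_x(x,\sigma)=g_x(0,s)+o(s^{-1}).
\]
As $p'$ is integrable, $(Q/\omega)(\sigma)=g_x(0,s)/g(0,s)+o(s^{-1/2})$ for these $\sigma$. Integrating \eqref{ode} over $[s-s^{3/4},s]$ gives $\mu(s)=g_x(0,s)/g(0,s)+o(s^{-1/2})$, and the last claim follows.
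\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
Let $W=2sg_x+zg$, with $z=y(x)-\xi(s)$. Using $z_s=-\mu$ and $pz_x=1$, one computes
\[
W_s-(pW_x-\mu pW)_x=p'z\,(\mu g-g_x).
\]
By \eqref{scale}, $|z||\mu g-g_x|$ is $O(s^{-1/2})$ everywhere and $o(s^{-1/2})$ for $|x|\le s^{3/8}$. So the right-hand side is $o(s^{-1/2})$ in $L^1(\R)$. By Theorem \ref{thm:ex}, $W$ is bounded in $L^1(\R)$ on bounded time intervals. Kato's inequality, integrated in $x$ and $s$, therefore gives
\begin{equation}\label{W}
\|W(s)\|_{L^1}\le\|W(1)\|_{L^1}+\int_1^s\|p'z(\mu g-g_x)\|_{L^1}\dd\sigma=o(\sqrt s).
\end{equation}

Let $s_n\to\infty$ and $h_n(\zeta)=\sqrt{s_n}\,g(\sqrt{s_n}\zeta,s_n)$. By \eqref{scale} and (B), the $h_n$ are bounded in $C^{1,\vartheta}(\R)$. Along a subsequence, $h_n\to h$ in $C^1_{loc}$ and $\xi(s_n)/(2\sqrt{s_n})\to\lambda$. Since $y(\sqrt s\zeta)/\sqrt s\to\zeta/P(\zeta)$, estimate \eqref{W} gives
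\[
2h'+(\zeta/P-2\lambda)h=0 .
\]
So $h/P$ is a multiple of $\mathcal F_\lambda$. By the first moment bound, the rescaled densities $\sqrt{s_n}f(\sqrt{s_n}\,\cdot,s_n)$ converge to $h/P$ in $L^1(\R)$. Hence $h/P$ has mass $1$, of which $q_*$ lies on $\zeta<0$. Thus $\lambda=\lambda_*$ and $h=P\mathcal F_{\lambda_*}$. By \eqref{scale}, $\sqrt{s_n}\,\mu(s_n)\to h'(0)/h(0)=\lambda_*$. These limits do not depend on the subsequence, and \eqref{convert} completes the proof.
\end{proof}

\section{Probability functions without a positive lower bound}\label{sec:slow}

\begin{theorem}\label{thm:slow}
Let $p_-=0$ and $\kappa<p_+$.
\begin{enumerate}
\item[i)] Every solution satisfies $\limsup_{t\to\infty}\sqrt t\,a(t)=+\infty$.
\item[ii)] Suppose that $1-p(x)\le e^{-cx}$ for $x\ge0$. Let $L$ be a positive $C^1$ function, increasing to $+\infty$, with $\int_0^\infty p(-L(t))\dd t<\infty$. Then every solution satisfies
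\[
\limsup_{t\to\infty}e^{\beta L(t)}a(t)=+\infty\qquad\text{for all }\beta>\frac2{\kappa\sqrt\tau}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
i) By \eqref{ends}, $\int_{-\infty}^0g\dd x\to0$. The energy identity $\Ds\int g^2/p=-2\int g_x^2$ of \cite{BPZ} and Lemma \ref{lem:barrier} give $\int_S^\infty\!\int g_x^2\le S^{-1/2}$. Also,
\[
g(0,s)^3=\Big(\frac32\int_{-\infty}^0g^{1/2}g_x\dd x\Big)^2\le\frac94\int_{-\infty}^0g\dd x\int g_x^2\dd x .
\]
By H\"older's inequality, $\int_S^{2S}g(0,s)\dd s=o(\sqrt S)$. Therefore $\int_1^Ss^{-1/2}g(0,s)\dd s=o(\log S)$.

Suppose that $\mu\le A/\sqrt s$ for large $s$, with $A\ge1$. Put $k=2A/p(0)$ and $D=2e^{k(2A+2)}$. Let $h=0$ on $(-\infty,0]$ and $h'(\zeta)=1+De^{-k\zeta}$ for $\zeta>0$. For $\zeta>0$,
\[
p(0)h''+(A-\zeta/2)h'\le-ADe^{-k\zeta}+A-\zeta/2\le-1 .
\]
By \eqref{weak},
\[
\Ds\int h(x/\sqrt s)f\dd x\le(1+D)\frac{g(0,s)}{\sqrt s}-\frac{m(s)}s .
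\]
Since $m\to\kappa/p_+>0$, this nonnegative integral tends to $-\infty$, which is absurd.

ii) Here $p_+=1$, $q_*=1-\kappa$ and $\beta>\gamma q_*$. Regard $L$ as a function of $s$, and put $\ell(s)=\int_0^sg(0,\sigma)\dd\sigma$. If the claim fails, then after decreasing $\beta$ slightly we have $\mu\le\Lambda:=e^{-\beta L}$ for large $s$. Use \eqref{weak} with
\[
\psi(x,s)=\int_{\min\{x,0\}}^0\chi(x'+L)\,e^{-\Lambda x'}\dd x' .
\]
As $\mu\le\Lambda$ and $\Lambda L\to0$, we get
\[
\Ds\int\psi f\dd x\ge g(0,s)-Cp(-L)-CL'L^2e^{-\beta L}.
\]
The last two terms are integrable in time, and $\int\psi f\le(q_*+o(1))L$. Hence $\ell\le(q_*+o(1))L$. Fix $\gamma<\gamma_1<\gamma_2<\beta/q_*$. Then $\Lambda\le e^{-\gamma_2\ell}$ for large $s$.

Let $\lambda(s)=\sup_{\sigma\ge s}\mu(\sigma)\le\Lambda(s)$. This function is nonincreasing and locally Lipschitz. By i), it is positive and $\limsup\sqrt s\lambda=\infty$. The function
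\[
J(s)=\int_s^\infty\lambda(\sigma)g(0,\sigma)\dd\sigma
\]
is positive, tends to zero, and satisfies $J\le Ce^{-\gamma_2\ell}$. Put $\Psi=\int(1-e^{-\lambda(s)x_+})f\dd x$. By \eqref{weak}, $\Psi'\le\lambda g(0,s)$. Since $0\le m-\Psi\le C/(\lambda\sqrt s)$, we have $\limsup\Psi=\kappa$. Also $\Psi\le\alpha$ once $\lambda\le c$. Consequently
\[
a(s)\le\kappa-\Psi(s)\le J(s).
\]
As $J$ decreases, it follows that $\lambda\le\gamma_1J$ for large $s$. This says that $Je^{\gamma_1\ell}$ is nondecreasing. But $0<Je^{\gamma_1\ell}\le CJ^{1-\gamma_1/\gamma_2}\to0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:slow}
Let $M,\tau,\kappa$ be given, and let $\ep(t)>0$ decrease to $0$. There is a function $p$ satisfying \eqref{cond:p}, with $p_-=0$ and $p_+=1$, for which every solution has $\limsup_{t\to\infty}a(t)/\ep(t)=+\infty$.
\end{corollary}

\begin{proof}
Fix $\beta>2/(\kappa\sqrt\tau)$, and let $L$ increase so slowly that $e^{-\beta L}\ge\ep$ for large $t$. Take $p(x)=h(x)/(1+e^{-x})$, where $h$ is smooth, positive, nondecreasing, equal to $1$ for $x\ge0$, and has bounded first and second derivatives. We can choose $h$ to decay so fast at $-\infty$ that $h(-L(t))\le t^{-2}$ for large $t$. Theorem \ref{thm:slow} ii) then applies.
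\end{proof}

\section{The logit rule}\label{sec:logit}

\begin{theorem}\label{thm:logit}
Let $p(x)=1/(1+e^{-rx})$ with $r>0$, and put $\theta=2/(r\kappa\sqrt\tau)$. The following hold for every solution.
\begin{enumerate}
\item[i)] If $\theta>\frac12$, then
$\displaystyle\lim_{t\to\infty}\sqrt{\frac t{\log t}}\;a(t)=\frac12\sqrt{\frac{\tau\kappa(1-\kappa)}{M-1}}$.
\item[ii)] If $\theta\le\frac12$, then
$\displaystyle\limsup_{t\to\infty}\frac{\log|a(t)|}{\log t}=-\theta$.
\end{enumerate}
\end{theorem}

In this section $p'=rp(1-p)$, $q_*=1-\kappa$, and $g\le f\le2g$ for $x\ge0$. We put
\[
g_*=q_*/r,\qquad K(s)=\sqrt{\frac{\log s}{2s}} .
\]
Then $\gamma g_*=\theta$, and by \eqref{convert} part i) says that $\mu\sim K$. We first bound the order of $\mu$ and then identify the constant.

\subsection{The order of the error}

\begin{lemma}\label{lem:low}
We have $s\,g(x,s)\ge g_*-o(1)$, uniformly for $0\le x\le\kappa\sqrt s/8$.
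\end{lemma}

\begin{proof}
Let $q_i=q_*+i\kappa/4$. Recall that $F(0,s)\to q_*$, and that $f\le2/\sqrt s$ for $x\ge0$. So for $s\ge s_0$, with $s_0$ large, $F>q_1$ implies $x\ge c\sqrt s$, and $x\le\kappa\sqrt s/8$ implies $F<q_2$.

Let $U=\ep s^{-1/2}(F-q_1)(q_3-F)$, with $\ep\le\frac14$ so small that $U<g$ at time $s_0$. At a first point of contact we would have $\A U\ge0$ and $q_1<F<q_3$. However, \eqref{chain} gives there
\[
\A U\le U\Big(-\frac1{2s}+re^{-rc\sqrt s}+\frac{4\ep^2}s\Big)<0 .
\]
Hence $g\ge c/\sqrt s$ on the curve $F=q_2$.

Next let $U=(F-\delta)/(r(s+s_1))$ on the region $F\le q_2$, $s\ge s_0$. Given $\delta>0$, choose $s_1$ so large that $U<g$ at time $s_0$ and on the curve $F=q_2$. At a point of contact, $\A U=-pU/(s+s_1)<0$. So $g>U$ in this region, and $\delta$ is arbitrary.
\end{proof}

\begin{lemma}\label{lem:up}
Fix $0<\delta\le\frac1{10}$ and write $K=K(S)$. Suppose that $|\mu|\le\ep$ on $[\delta S,S]$, where $K\le\ep\le1$, and put $\varrho=\ep^2S^{-1/2}\log^2S$. Then, as $S\to\infty$, uniformly in $\ep$ and in $s\in[5\delta S,S]$,
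\begin{align}
F(0,s)-q_*&=\mu(s)/\gamma+o(\ep),\label{up1}\\
g(x,s)&\le\frac{g_*+o(1)}{s-3\delta S}+C_\delta\varrho\qquad(x\le0),\label{up2}\\
g(x,s)&\le C_\delta(\ep K+\varrho)\,e^{C_\delta Kx}\qquad(x\ge0).\label{up3}
\end{align}
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\delta$. Let $L=3r^{-1}\log S$, so that $p\le S^{-3}$ for $x\le-L$.

\step1 We claim that if $s_0\ge\delta S$ and $g\le B\le1$ on $(-\infty,1/\ep]\times[s_0,S]$, then
\begin{equation}\label{left}
r(s-s_0)g(x,s)\le F(0,s)+C/S+CSB\ep L,\qquad x\le0,\quad s_0\le s\le S .
\end{equation}
We may assume $\ep L\le1$, as otherwise this is trivial. The function $V=r(s-s_0)g-F$ satisfies $\A V=rpg\le rpB$. It is nonpositive at $s=s_0$, tends to $0$ as $x\to-\infty$, and is at most $rSB$ at $x=1/\ep$. Let
\[
\varphi(x)=\chi(x+L)\big(1-e^{-2\ep(x+L+1)}\big).
\]
Then $\varphi(1/\ep)\ge\frac12$ and $\A\varphi\ge cp\ep^2\ge cp/S$ on $[-L,1/\ep]$, while $|\A\varphi|\le CS^{-3}$ for $x\le-L$. The maximum principle gives $V\le C_1SB\varphi+C_2(s-s_0)S^{-2}$ for suitable $C_1,C_2$. Since $\varphi\le2\ep(L+1)$ for $x\le0$, this proves \eqref{left}.

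\step2 Apply \eqref{left} with $s_0=\delta S$ and $B=(\delta S)^{-1/2}$. It gives $g\le C\ep LS^{-1/2}$ for $x\le0$ and $s\ge2\delta S$. Now
\[
F(0,s)-q_*=a+\int_{-\infty}^0g\dd x-\int_0^\infty(1-p)f\dd x .
\]
The two integrals are at most $C\ep L^2S^{-1/2}+S^{-3}$ and $CS^{-1/2}$. So \eqref{up1} holds on $[2\delta S,S]$.

\step3 Suppose that $g(0,\cdot)\le b$ on $[s_0,S]$, with $s_0\ge2\delta S$. Use Lemma \ref{lem:barrier} with $q=\min_{[s_0,S]}F(0,\cdot)$, together with Step 2 and the bound $I(u)\le C(u+\ep)\sqrt{\log S}$. For $x\ge0$ and $s\ge s_0+\delta S$ we get $g\le b+CK(\ep+\int_0^xg)$. By Gronwall's inequality,
\begin{equation}\label{right}
g\le C(b+\ep K)e^{CKx}.
\end{equation}
With $s_0=2\delta S$, this shows that $g\le C\ep LS^{-1/2}$ for $x\le1/\ep$ and $s\ge3\delta S$. A second use of \eqref{left}, with $s_0=3\delta S$, gives \eqref{up2} on $[4\delta S,S]$. A second use of \eqref{right} gives \eqref{up3}.
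\end{proof}

\begin{lemma}\label{lem:order}
If $\theta>\frac12$, then $\mu=O(K)$. If $0<\beta<\theta\le\frac12$, then $\mu=O(s^{-\beta})$.
\end{lemma}

\begin{proof}
In the first case put $\beta=\frac12$. Suppose that the ratio of $|\mu|$ to the claimed bound is unbounded. Take a sequence $S\to\infty$ of times at which the ratio attains its maximum over $[3,S]$, and let $\nu=|\mu(S)|$. Then
\[
N:=\nu/K(S)\to\infty,\qquad|\mu(s)|\le\nu(S/s)^\beta\quad\text{for }3\le s\le S .
\]
Lemma \ref{lem:up} applies with $\delta=\frac1{10}$ and $\ep=4\nu$. In particular, $Sg(0,s)\le CN^2$ on $[S/2,S]$.

Fix a small $h>0$ and put $\lambda=(1-h)\nu$. Let $[s_1,S]$ be the largest subinterval of $[(1-h)S,S]$ ending at $S$ on which $|\mu|\ge\lambda$. Let $k=3\log N$, so that $k/\lambda=o(1/K(S))$. Define
\[
\psi=1-e^{-\lambda x_+}\ \text{ if }\mu(S)>0,\qquad\psi=\min\Big\{1,\frac{e^{\lambda x_+}-1}{e^k-1}\Big\}\ \text{ if }\mu(S)<0,
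\]
and $\Psi=\int\psi f\dd x$. On $[s_1,S]$, formula \eqref{weak} gives, in the two cases respectively,
\[
\Psi'\ge\lambda g(0,s),\qquad-\Psi'\ge\lambda\,\frac{e^kg(k/\lambda,s)-g(0,s)}{e^k-1}.
\]
By Lemma \ref{lem:low} and the choice of $k$, both right-hand sides are at least $\lambda(g_*-o(1))/s$. By \eqref{up3},
\[
0\le m-\Psi\le C\nu k\big(N^{-1}+S^{-1/2}\log^2S\big)=o(\nu).
\]
So \eqref{up1} gives $\mu=\gamma(\kappa-\Psi)+o(\nu)$. Integrating, we obtain
\[
\nu\le|\mu(s_1)|-\theta\lambda\log(S/s_1)+o(\nu).
\]
This excludes $|\mu(s_1)|=\lambda$. Hence $s_1=(1-h)S$, and in the limit
\[
1\le(1-h)^{-\beta}+\theta(1-h)\log(1-h)=1-(\theta-\beta)h+O(h^2).
\]
This is false for small $h$.
\end{proof}

Part ii) of Theorem \ref{thm:logit} follows from Lemma \ref{lem:order} and Theorem \ref{thm:slow} ii), applied with $L(t)=(1+\delta)r^{-1}\log(2+t)$ for arbitrarily small $\delta>0$.

\subsection{The constant}

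From now on $\theta>\frac12$. Since $\mu=O(K)$, Lemma \ref{lem:up} applies for every $\delta$, with $\ep=C_\delta K(S)$. Together with Lemma \ref{lem:low}, it gives
\begin{equation}\label{bdry}
s\,g(0,s)\to g_*,\qquad F(0,s)-q_*=\mu/\gamma+o(K).
\end{equation}
Fix $\delta>0$ and apply Lemma \ref{lem:barrier} on $[\delta's,s]$, with $\delta'$ small. The term $b=O(1/s)$ can be absorbed because $I'\ge\frac12$. For $x\ge0$ and large $s$ we obtain, with $K=K(s)$ and some $C_\delta\ge1$,
\begin{equation}\label{sharp}
g\le\frac{1+\delta}{\sqrt s}\,I(\widetilde F)\le(1+2\delta)K\widetilde F,\qquad\widetilde F=F(x,s)-F(0,s)+C_\delta K .
\end{equation}
We study the bounded functions
\[
v(s)=\frac{\mu(s)}{K(s)},\qquad\eta(s)=\frac{\xi(s)}{2sK(s)} .
\]
Informally, $\eta$ is the position of the group of entrants. It moves like a damped ball above a floor at $\eta=1$, and we have to show that it does not keep bouncing.

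\begin{lemma}\label{lem:floor}
We have $\liminf\eta\ge1$.
\end{lemma}

\begin{proof}
We have $\partial_y\widetilde F=g$, and $-2\sqrt{1-\log q}$ is a primitive of $1/I(q)$. So by \eqref{sharp}, $\widetilde F\ge\delta$ requires $y\ge(2-o(1))sK/(1+\delta)$. As $y\le x+1/r$ for $x\ge0$,
\[
\int x_+f\dd x\ge\frac{\kappa-\delta-o(1)}{1+\delta}\,2sK .
\]
On the other hand, $\Ds\int x_+f=g(0,s)+\mu\int_0^\infty g=\kappa\mu+o(K)$. Hence $\int x_+f=\kappa\xi+o(sK)$, and we let $\delta\to0$.
\end{proof}

We next separate the mass that is already to the right of the origin at a given time $s_1$ from the mass that arrives later. On $x\ge0$, $s_1\le s\le2s_1$, write $g=u+w$, where $u$ is the bounded solution of
\[
\A u=0,\qquad u(0,s)=0,\qquad u(\cdot,s_1)=g(\cdot,s_1).
\]
Then $u,w\ge0$, and $j(s):=u_x(0,s)=-\Ds\int_0^\infty u/p$ is positive by Hopf's lemma. Suppose that $\mu\le\lambda$ on $[s_1,s]$, where $\lambda\ge c'K(s_1)$ for some fixed $c'>0$. By \eqref{bdry} and comparison,
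\[
w\le\frac C{s_1}\min\big\{1,e^{-\lambda x+2\lambda^2(s-s_1)}\big\},\qquad\text{so}\qquad\int_0^\infty\frac wp\dd x\le\frac C{s_1}\Big(\lambda(s-s_1)+\frac1\lambda\Big).
\]
Since $F(0,s)-F(0,s_1)=\int_{s_1}^sj-\int_0^\infty w/p$, \eqref{bdry} gives
\begin{equation}\label{split}
\Big|\mu(s)-\mu(s_1)-\gamma\int_{s_1}^sj\dd\sigma\Big|\le C\lambda\,\frac{s-s_1}{s_1}+o(K(s_1)),
\end{equation}
with $C$ independent of $c'$. Taking for $\lambda$ a large multiple of $K(s_1)$, we see that
\begin{equation}\label{slow}
v(s)\ge v(s_1)-C\log(s/s_1)-o(1),\qquad s_1\le s\le2s_1 .
\end{equation}

\begin{lemma}\label{lem:pos}
We have $\liminf v>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:floor} and $\mu=O(K)$, there is $\delta_0>0$ such that $\xi(S)-\xi(\delta_0S)\ge SK(S)$ for large $S$. So $\mu\ge K(S)$ somewhere in $[\delta_0S,S]$. Fix $n$ and let $\lambda=2^{-n}K(S)$. Suppose that $\mu$ passes from $\lambda$ to $\lambda/2$ on an interval $[s_1,s_2]\subset[\delta_0S,S]$ without exceeding $\lambda$. For large $S$, \eqref{split} forces $\log(s_2/s_1)\ge c_0$, with $c_0>0$ independent of $n$. Choose an integer $n_0>c_0^{-1}\log(1/\delta_0)$. There is no room for $n_0$ successive passages, so $\mu(S)\ge2^{-n_0}K(S)$ for large $S$.
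\end{proof}

Let $\phi(v)=v-1-\log v$. The next lemma says that a bounce cannot increase $\phi(v)$.

\begin{lemma}\label{lem:bounce}
There is $C$ such that, for every small $\delta>0$ and all sufficiently large $S$, some $s'\in[S,(1+\delta)S]$ satisfies
\[
\phi\big(v((1+2\delta)S)\big)\le\phi(v(s'))+C\delta .
\]
\end{lemma}

\begin{proof}
We use the splitting above with $s_1=S$, write $K=K(S)$, and work on $(S,(1+2\delta)S]$. By \eqref{split}, for a suitable constant $C_1$ the increasing function
\[
\tilde\mu(s)=\mu(S)+\gamma\int_S^sj\dd\sigma-C_1\delta K
\]
satisfies $\delta K\le\mu-\tilde\mu\le2C_1\delta K$. So $\tilde v=\tilde\mu/K$ equals $v+O(\delta)$, and by Lemma \ref{lem:pos} it lies between two positive constants.

Let $\beta=(1+2\delta)K$ and $h=u-\beta\int_0^xu/p$. Since $\A\int_0^xu/p=p'u/p-j$, we have
\[
\A h\le\beta j,\qquad h(0,s)=0,\qquad h_x(0,s)=j>0 .
\]
Moreover $h\le C_\delta K^2$, by \eqref{sharp} and $\int_0^\infty w/p\le CK$. Hence
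\[
H(s)=\int_0^\infty h_+\,e^{-\tilde\mu x}\,\frac{{\rm d}x}p
\]
satisfies $0\le H\le C_\delta K$. By Kato's inequality, $\A h_+\le\beta j$. We multiply this by $e^{-\tilde\mu x}/p$ and integrate by parts. Using $\tilde\mu'\ge0$ and $1/p=1+e^{-rx}$, we get
\[
H'\le-j+\beta j\Big(\frac1{\tilde\mu}+\frac1r\Big)-\tilde\mu(\mu-\tilde\mu)\int_0^\infty h_+e^{-\tilde\mu x}\dd x
\le-j\Big(1-\frac1{\tilde v}-C\delta\Big)-c\delta K^2H .
\]
As $\gamma j=K\tilde v'$, the function $E=\gamma H/K+\phi(\tilde v)-C\delta\tilde v$ satisfies $E'\le-c\delta KH$. Since $|E|\le C_\delta$, there is $s'\in(S,(1+\delta)S]$ with $H(s')\le C_\delta/(KS)=o(K)$. The claim follows from $E((1+2\delta)S)\le E(s')$.
\end{proof}

The last lemma describes the motion away from the floor.

\begin{lemma}\label{lem:flight}
Fix $\delta_1>0$. If $\eta\ge1+\delta_1$ on $[s_1,s_2]$ and $s_2\le2s_1$, then, as $s_1\to\infty$,
\[
\mu(s_2)-\mu(s_1)=-\theta\int_{s_1}^{s_2}\frac{\mu(s)}s\dd s+o(K(s_1)).
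\]
\end{lemma}

\begin{proof}
Let $S\in[s_1,s_2]$ and $K=K(S)$. We first show that
\begin{equation}\label{flat}
S\,g(x,S)=g_*+o(1)\qquad\text{uniformly for }0\le x\le1/K .
\end{equation}
Take $\delta>0$, and take $x_\delta>0$ with $1/p(x_\delta)\le1+\delta$. The function $F$ solves $F_s=(pF_x)_x-\mu pF_x$. On $x\ge x_\delta$, $\delta S\le s\le S$, comparison gives
\[
F-q_*\le C_\delta K+\exp\Big(K\big(y(x)-\xi(s)+\xi(\delta S)\big)+(1+\delta)K^2s\Big).
\]
For $s\ge(1-\delta)S$ we have $\xi(s)-\xi(\delta S)\ge(2+2\delta_1-C\sqrt\delta)KS$. Fix $\delta$ small in terms of $\delta_1$. For these $s$ and $x\le\sqrt S$, the exponential is then at most $e^{-K^2S}=S^{-1/2}$. By \eqref{sharp}, $g\le CK^2$ on $[0,\sqrt S]\times[(1-\delta)S,S]$.

Let $T=S/\sqrt{\log S}$. By Lemma \ref{lem:pos}, $\mu\ge\lambda:=cK$ on $[S-T,S]$, with $c\le1$, so that $\lambda T\le\sqrt S$. On $[0,\sqrt S]\times[S-T,S]$, the function $e^{\lambda x/2-\lambda^2(s-S+T)/8}$ is a supersolution for $\A$. It is at least $1$ at $s=S-T$ and at $x=\sqrt S$. By \eqref{bdry} and comparison,
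\[
g(x,S)\le\frac{g_*+o(1)}S+CK^2e^{\lambda x/2-\lambda^2T/8}.
\]
Since $\lambda^2T\ge c\sqrt{\log S}$, the last term is $o(1/S)$ for $x\le1/K$. With Lemma \ref{lem:low}, this proves \eqref{flat}.

Now let $K=K(s_1)$ and $\Psi=\int\chi(Kx-1)f\dd x$. By \eqref{flat} and \eqref{weak}, on $[s_1,s_2]$ we have $\Psi=m+o(K)$ and $\Psi'=g_*\mu/s+o(K/s)$. The lemma follows from \eqref{bdry} and $\gamma g_*=\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:logit} i)]
We must show that $\phi^*=\limsup\phi(v(s))$ is zero. Suppose that $\phi^*>0$, and choose $S_n\to\infty$ with $\phi(v(S_n))\to\phi^*$.

\step1 A limiting trajectory. Pass to a subsequence along which $v(S_ne^\sigma)$ converges for all rational $\sigma$. By \eqref{slow}, there is a function $V$ on $\R$, with $V+C\sigma$ nondecreasing, that has the following property: whenever $\sigma_n\to\sigma$, all limit points of $v(S_ne^{\sigma_n})$ lie in $[V(\sigma-),V(\sigma+)]$. This function lies between two positive constants, and $\phi(V(\sigma\pm))\le\phi^*$ for all $\sigma$. Since $2s\eta'=v-\eta+o(1)$, we may also assume that $\eta(S_ne^\sigma)\to Y(\sigma)$ locally uniformly. By Lemmas \ref{lem:floor} and \ref{lem:flight},
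\[
Y\ge1,\qquad2Y'=V-Y\ \text{ a.e.},\qquad V'=-\big(\theta-\tfrac12\big)V\ \text{ on }\{Y>1\}.
\]
Apply Lemma \ref{lem:bounce} with $S=S_n/(1+2\delta)$, and let $n\to\infty$ and then $\delta\to0$. This gives $\phi(V(0-))\ge\phi^*$. In particular, $V(0-)\ne1$.

\step2 The contradiction. We have $Y>1$ on some interval $(\sigma_0,0)$. This is clear if $Y(0)>1$. If $Y(0)=1$, it holds because $Y\ge1$ and the left derivative $(V(0-)-1)/2$ is not zero. Take the largest such interval. On it $V$ grows exponentially as $\sigma$ decreases. Since $V$ is bounded, $\sigma_0>-\infty$ and $Y(\sigma_0)=1$. Therefore
\begin{align*}
\phi(V(\sigma_0+))-\phi(V(0-))&=\big(\theta-\tfrac12\big)\int_{\sigma_0}^0(V-1)\dd\sigma\\
&=\big(\theta-\tfrac12\big)\Big(2(Y(0)-1)+\int_{\sigma_0}^0(Y-1)\dd\sigma\Big)>0 .
\end{align*}
So $\phi(V(\sigma_0+))>\phi^*$, which is impossible. Hence $v\to1$, and \eqref{convert} gives the theorem.
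\end{proof}

\end{document}
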